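\documentclass[12pt]{amsart}
\title{Excluding varieties by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Hom}{\underline{\operatorname{Hom}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main-theorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof that the theory of characteristic zero fields with no point on a variety $V$ has a model companion, provided that the degrees of curves in $V$ are bounded in terms of their genus. This is the theorem of Szachniewicz and Ye under the hypothesis that their proof uses, without their purity and integrality assumptions. Lagrange interpolation takes the place of Hilbert schemes, intersection theory and resolution of singularities.

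Their statement assumes a formally weaker boundedness condition, and they obtain the genus bound from a published theorem whose proof has since been reported to contain a gap. Our proof yields their statement from the same theorem, and all of their examples without it. We do not close that gap, and we show that their statement itself implies a uniformity result of the same kind.
\end{abstract}

\maketitle

\section{Introduction}

By the Nullstellensatz, a polynomial system over an algebraically closed field has a solution in that field as soon as it has one in some extension. One can look for the same behaviour among the fields over which a given variety has no points. To be precise, fix a field $k_0$ of characteristic zero and a quasi-projective variety $V$ over $k_0$ with $V(k_0)=\varnothing$. Write $T_V$ for the theory of fields $k\supset k_0$ with $V(k)=\varnothing$. Following \cite{SY}, we call $V$ \emph{excludable} if the existentially closed models of $T_V$ form an elementary class, that is, if $T_V$ has a model companion.

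Johnson and Ye treated curves, and thereby found infinite model-complete fields that are not large.

\begin{theorem}[{\cite[Theorem 2.1]{JY}}]\label{theorem_JY}
A smooth, geometrically integral curve of genus at least two with no $k_0$-point is excludable.
\end{theorem}

In higher dimensions the condition on the genus is replaced by hyperbolicity. Let $X$ be a projective variety over an algebraically closed field, with an ample line bundle $L$ and a closed subscheme $\Delta$. Then $X$ is called:
\begin{itemize}
\item \emph{pure}, if all rational maps from smooth varieties to $X$ are morphisms;
\item \emph{bounded modulo $\Delta$}, if $\Hom(Y,X)\setminus\Hom(Y,\Delta)$ has finite type whenever $Y$ is a normal integral projective variety;
\item \emph{uniformly bounded modulo $\Delta$}, if there are integers $\alpha(g)\geq 0$ such that $\deg f^*L\leq\alpha(g)$ for every smooth projective connected curve $C$ of genus at most $g$ and every morphism $f:C\to X$ with $f(C)\not\subset\Delta$.
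\end{itemize}
The last condition does not depend on $L$. Over an arbitrary field, the word ``geometrically'' refers to the base change to the algebraic closure. The main theorem of Szachniewicz and Ye is stated as follows.

\begin{theorem}[{\cite[Theorem 6.5]{SY}}]\label{theorem_SY}
Suppose that $V=\widetilde V\setminus V_0$ has no $k_0$-point, where $\widetilde V$ is a projective variety over $k_0$ and $V_0$ is a closed subscheme. If $\widetilde V$ is geometrically integral, geometrically pure and geometrically bounded modulo $V_0$, then $V$ is excludable.
\end{theorem}

Boundedness enters their argument only through the following implication, which they quote from \cite[Theorem 1.26]{BJK} (see \cite[Theorem 5.10]{SY}).
\begin{itemize}
\item[(U)] Over an algebraically closed field of characteristic zero, a projective variety that is bounded modulo $\Delta$ is uniformly bounded modulo $\Delta$.
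\end{itemize}
Their own work is the passage from uniform boundedness to excludability. It uses resolution of singularities and purity to replace rational maps by morphisms, and relative Hilbert schemes to parametrise these. The parameter spaces are then bounded by means of the Khovanskii--Teissier inequalities and Bertini's theorem. The proof of Theorem~\ref{theorem_JY} likewise uses resolution of singularities, together with Chow varieties. We make this passage with none of these tools.

\begin{main-theorem}[Theorem~\ref{theorem_main}]
Suppose that $V=\widetilde V\setminus V_0$ has no $k_0$-point, where $\widetilde V$ is a projective variety over $k_0$ and $V_0$ is a closed subscheme. If $\widetilde V$ is geometrically uniformly bounded modulo $V_0$, then $V$ is excludable.
\end{main-theorem}

Neither integrality nor purity is assumed; that purity can be dropped was indicated in \cite[Remark 6.6]{SY}. The Main Theorem applies to curves of genus at least two, to Brody hyperbolic projective varieties and to smooth projective varieties with ample cotangent bundle (Corollary~\ref{corollary_examples}). So it contains Theorem~\ref{theorem_JY} and all the examples of \cite{SY}.

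Together with (U), the Main Theorem gives Theorem~\ref{theorem_SY} in full. However, the authors of \cite{BJK} have reported a gap in the proof of (U) \cite{Erratum}. We know of no repair and do not supply one. \emph{Thus Theorem~\ref{theorem_SY}, with its hypothesis read literally, is conditional on \textup{(U)} both in \cite{SY} and here.} The Main Theorem does not depend on (U). We also show in Proposition~\ref{proposition_converse} that any proof of the literal statement must establish some uniformity for curves on bounded varieties.

Let us describe the idea. A finitely generated extension of $k$ has the form $k(x_1,\dots,x_n)(y)$, and a point of $V$ over it is a tuple of polynomials in $y$ with coefficients in $k(x_1,\dots,x_n)$. To quantify over such points, we must bound the degrees of the coefficients. It suffices to do so in each variable separately, treating the others as constants, and this is a question about plane curves. There the hypothesis bounds the values of our polynomials at the conjugates of $y$, and interpolation recovers the coefficients from the values. Bounding degrees one variable at a time through the heights of conjugates is a known device in effective Diophantine geometry; we borrow it from Evertse and Gy\H{o}ry \cite[Section 4]{EG}.

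Section~\ref{sec:ec} describes the existentially closed models of $T_V$ in terms of hypersurfaces, and Section~\ref{sec:degrees} restates the hypothesis in affine coordinates. The Main Theorem is proved in Section~\ref{sec:companion}. Section~\ref{sec:remarks}, which is not needed for the proof, discusses the role of (U).

\section{Existential closedness and hypersurfaces}\label{sec:ec}

In this section we give a version in coordinates of the criterion in \cite[Proposition 2.5]{JY} and \cite[Section 2]{SY}. The language is that of rings, with constants for $k_0$. A model $k$ of $T_V$ is \emph{existentially closed} if every finite system of polynomial equations over $k$ that is solvable in some extension $l\models T_V$ is solvable in $k$. Inequations need no separate mention, since $q\neq0$ can be traded for $qz=1$.

\begin{definition}
Let $x=(x_1,\dots,x_n)$, where $n\geq0$. A \emph{presentation} over $k$ is an irreducible polynomial $P\in k[x,y]$ that is monic in $y$. We put $F_P=k(x)[y]/(P)$, which is a field by Gauss's lemma.
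\end{definition}

Every finitely generated extension of $k$ is isomorphic to some $F_P$. Indeed, choose a transcendence basis $x$ and a primitive element over $k(x)$. Multiplying the latter by a suitable non-zero element of $k[x]$ puts its minimal polynomial in $k[x,y]$.

\begin{lemma}\label{lemma_ec}
A model $k$ of $T_V$ is existentially closed if and only if it satisfies:
\begin{itemize}
\item[$(\ast_V)$] for every presentation $P\in k[x,y]$ and every non-zero $Q\in k[x]$, either $V(F_P)\neq\varnothing$, or there is $(a,b)\in k^n\times k$ with $P(a,b)=0$ and $Q(a)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ be existentially closed. If $V(F_P)=\varnothing$, then $F_P$ is a model of $T_V$ in which $P=0$, $Q\neq0$ has a solution. Hence there is a solution in $k$.

Conversely, assume $(\ast_V)$, and let $c$ be a solution in $l\models T_V$ of a finite system of equations over $k$. Identify $k(c)$ with some $F_P$. Then $V(F_P)\subset V(l)=\varnothing$. Taking a common denominator, we find a non-zero $Q\in k[x]$ such that all entries of $c$ lie in the subring $A=k[x,y,1/Q]/(P)$ of $F_P$. The point $(a,b)$ provided by $(\ast_V)$ defines a $k$-algebra homomorphism $A\to k$, and the image of $c$ is a solution in $k$.
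\end{proof}

\section{Degrees of functions on curves}\label{sec:degrees}

In this section we express uniform boundedness in terms of rational functions. Let $K$ be algebraically closed and let $F=K(C)$ for a smooth projective connected curve $C$. For $a\in F$, let $\deg_F a$ be the number of poles of $a$, counted with multiplicity. It is $0$ for $a\in K$, and $[F:K(a)]$ otherwise.

\begin{remark}\label{remark_degrees}
We use three standard facts.
\begin{enumerate}
\item We have $\deg_F(1/a)=\deg_F a$ for $a\neq0$. If a polynomial $\Phi$ over $K$ has degree at most one in each variable, then comparing pole orders at each point gives
\[ \deg_F\Phi(a_1,\dots,a_r)\leq\deg_F a_1+\dots+\deg_F a_r. \]
This applies in particular to sums, differences and products.
\item If $F'/F$ is a finite extension, then $\deg_{F'}a=[F':F]\deg_F a$.
\item If $F=K(t,a)$, and $(t,a)$ is a zero of a non-zero polynomial over $K$ of total degree at most $d$, then $\deg_F a\leq d$. Moreover, $C$ is birational to a plane curve of degree at most $d$, so its genus is at most $d^2$.
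\end{enumerate}
\end{remark}

\begin{lemma}\label{lemma_affine}
Let $V=\widetilde V\setminus V_0$, with $\widetilde V$ projective and geometrically uniformly bounded modulo $V_0$. There are a closed subvariety $W\subset\Aff^m_{k_0}$ and integers $\beta(g)\geq0$ such that:
\begin{enumerate}
\item for every field $l\supset k_0$, we have $V(l)\neq\varnothing$ if and only if $W(l)\neq\varnothing$;
\item if $F$ is the function field of a curve of genus at most $g$ over $\overline{k_0}$, then every coordinate of every point of $W(F)$ has degree at most $\beta(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $\widetilde V$ in a projective space and take $L=\cO(1)$. Choose forms $G_1,\dots,G_r$ over $k_0$, of a common degree $e\geq1$, whose zero set in $\widetilde V$ is $V_0$. Let $M_1,\dots,M_m$ be the monomials of degree $e$. The functions $M_1/G_\lambda,\dots,M_m/G_\lambda$ identify the chart $\widetilde V\cap\{G_\lambda\neq0\}$ with a closed subvariety $W_\lambda\subset\Aff^m$. Put $W=\bigcup_\lambda W_\lambda$. The charts cover $V$, which gives (1).

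A point of $W(\overline{k_0}(C))$ lies in some $W_\lambda$, so it comes from a morphism $f:C\to\widetilde V_{\overline{k_0}}$ with image not contained in $V_0$. Its coordinates are quotients of two sections of $f^*\cO(e)$. Hence (2) holds with $\beta(g)=e\alpha(g)$.
\end{proof}

\section{Model companion via interpolation}\label{sec:companion}

In this section we fix $V$, $W$ and $\beta$ as in Lemma~\ref{lemma_affine}, and polynomials $E_1,\dots,E_s$ over $k_0$ defining $W$. The \emph{degree} of a rational function in one variable is the larger of the degrees of its numerator and denominator in lowest terms. Put
\[ B(d)=d\,\bigl(\beta(d^2)+3d^2\bigr). \]

\begin{lemma}\label{lemma_one_variable}
Let $K\supset k_0$ be a field. Let $P\in K[t,y]$ have total degree at most $d$, be monic of degree $\delta\geq1$ in $y$, and have no repeated root in $\overline{K(t)}$. Suppose that
\[ h_i=\sum_{j<\delta}r_{ij}\,y^j,\qquad r_{ij}\in K(t),\quad i=1,\dots,m, \]
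are such that $P$ divides each $E_\lambda(h_1,\dots,h_m)$ in $K(t)[y]$. Then every $r_{ij}$ has degree at most $B(d)$.
\end{lemma}

\begin{proof}
We first reduce to $K=\overline{k_0}$. Write $r_{ij}=u_{ij}/v_{ij}$ in lowest terms, and regard the coefficients of $P$, $u_{ij}$ and $v_{ij}$ as unknowns. The following are quantifier-free conditions on them over $k_0$: the polynomials $u_{ij},v_{ij}$ have the given degrees and are coprime (use resultants); the discriminant of $P$ in $y$ is non-zero; each $E_\lambda(h_1,\dots,h_m)$ leaves remainder zero on division by $P$. These conditions can be met in $K$, so by the Nullstellensatz they can be met in $\overline{k_0}$. The degrees of the $r_{ij}$ are unchanged, so we may assume $K=\overline{k_0}$.

Let $y_1,\dots,y_\delta$ be the roots of $P$, and let $F=K(t,y_1,\dots,y_\delta)$. For $a\in F$ put
\[ \hgt(a)=\frac{\deg_F a}{[F:K(t)]}. \]
By Remark~\ref{remark_degrees}(2), $\hgt$ is the usual degree on $K(t)$, and it is at most $\deg_{F_\nu}$ on $F_\nu=K(t,y_\nu)$. Since $P(t,y_\nu)=0$, the tuple $(h_1(y_\nu),\dots,h_m(y_\nu))$ is a point of $W(F_\nu)$. Thus Remark~\ref{remark_degrees}(3) and Lemma~\ref{lemma_affine}(2) give
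\[ \hgt(y_\nu)\leq d,\qquad \hgt(h_i(y_\nu))\leq\beta(d^2). \]
As $h_i$ has degree less than $\delta$ in $y$, Lagrange's formula reads
\[ h_i=\sum_{\nu=1}^{\delta}h_i(y_\nu)\,\frac{\prod_{\mu\neq\nu}(y-y_\mu)}{\prod_{\mu\neq\nu}(y_\nu-y_\mu)}. \]
By Remark~\ref{remark_degrees}(1), the coefficients of each numerator have height at most $d^2$, and each denominator has height at most $2d^2$. So $r_{ij}$ is a sum of at most $d$ terms of height at most $\beta(d^2)+3d^2$, and $\hgt(r_{ij})\leq B(d)$.
\end{proof}

\begin{proposition}\label{proposition_bound}
Let $k\supset k_0$, and let $P\in k[x_1,\dots,x_n,y]$ be a presentation of total degree at most $d$ and of degree $\delta$ in $y$. Then every point of $W(F_P)$ has coordinates of the form
\begin{equation}\label{equation_point}
h_i=\sum_{j<\delta}\frac{u_{ij}}{v_{ij}}\,y^j,\qquad i=1,\dots,m,
\end{equation}
where $u_{ij},v_{ij}\in k[x]$ have degree at most $B(d)$ in each variable and $v_{ij}\neq0$.
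\end{proposition}

\begin{proof}
Write the coordinates in the form \eqref{equation_point} with $u_{ij},v_{ij}$ coprime in $k[x]$. Let $t$ be one of the variables $x_1,\dots,x_n$, and let $K$ be the field generated over $k$ by the others. By Gauss's lemma, $u_{ij}$ and $v_{ij}$ remain coprime in $K[t]$. The polynomial $P$ is irreducible over $K(t)=k(x)$, so in characteristic zero it has no repeated root. By Lemma~\ref{lemma_one_variable}, $u_{ij}$ and $v_{ij}$ have degree at most $B(d)$ in $t$.
\end{proof}

We can now write down the axioms.

\begin{theorem}\label{theorem_main}
Suppose that $V=\widetilde V\setminus V_0$ has no $k_0$-point, where $\widetilde V$ is a projective variety over $k_0$ and $V_0$ is a closed subscheme. If $\widetilde V$ is geometrically uniformly bounded modulo $V_0$, then $V$ is excludable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma_ec}, it suffices to express $(\ast_V)$ by first-order sentences. We use one sentence for each triple $(n,d,\delta)$. It quantifies over the coefficients of polynomials $P,Q$ of total degree at most $d$, with $P$ monic of degree $\delta$ in $y$. Irreducibility of $P$ is first-order, because its factors have degree at most $d$. So is the existence of $(a,b)$.

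By Lemma~\ref{lemma_affine}(1) and Proposition~\ref{proposition_bound}, we have $V(F_P)\neq\varnothing$ exactly when there are $u_{ij}$ and $v_{ij}\neq0$, of degree at most $B(d)$ in each variable, such that the tuple \eqref{equation_point} satisfies $E_1=\dots=E_s=0$ modulo $P$. After clearing denominators and taking remainders modulo $P$, this is an existential condition on a bounded number of coefficients.
\end{proof}

\begin{corollary}
Theorem~\ref{theorem_SY} follows from \textup{(U)}, even without the integrality and purity assumptions.
\end{corollary}

\begin{proof}
Apply (U) over $\overline{k_0}$, and then Theorem~\ref{theorem_main}.
\end{proof}

The next corollary does not use (U).

\begin{corollary}\label{corollary_examples}
Let $V$ be an open subvariety of a projective variety $\widetilde V$ over $k_0$, with $V(k_0)=\varnothing$. Then $V$ is excludable in each of the following cases:
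\begin{enumerate}
\item $\widetilde V$ is a smooth, geometrically integral curve of genus at least two;
\item $k_0\subset\CC$ and $\widetilde V(\CC)$ is Brody hyperbolic, i.e., it receives no non-constant holomorphic map from $\CC$;
\item $\widetilde V$ is smooth and has ample cotangent bundle.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case there are constants $a,b\geq0$ such that $\deg f^*L\leq a\,g(C)+b$ for all morphisms $f$ from smooth projective connected curves $C$ to $\widetilde V_{\overline{k_0}}$. For (1) this is the Riemann--Hurwitz formula. For (2) it follows from the theorems of Brody and Demailly, see \cite[Theorem 2.1]{Demailly}, or \cite[Theorem 1.2]{JK} and the discussion after it. For (3) it is \cite[Theorem 6.3.26]{Lazarsfeld} and the Lefschetz principle. So Theorem~\ref{theorem_main} applies.
\end{proof}

Case (3) includes the complete intersections in abelian varieties of \cite[Corollary 6.7]{SY}.

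\section{Remarks and Questions}\label{sec:remarks}

Excludability of a single variety does not bound the degrees of its curves, since $V$ and $V\times\PP^1$ define the same theory. One might therefore hope to prove Theorem~\ref{theorem_SY} without addressing uniformity at all. The next proposition shows that this cannot be done.

Boundedness concerns one source at a time, so on its face it allows infinitely many rigid, pairwise non-isomorphic curves of the same genus. Uniform boundedness rules this out, and so does Theorem~\ref{theorem_SY}. The compactness argument below is modelled on the counterexample in characteristic $p$ of \cite[Proposition 8.2]{SY}.

\begin{proposition}\label{proposition_converse}
Assume that Theorem~\ref{theorem_SY} holds as stated. Let $X$ be a pure, integral, projective variety over $\CC$ that is bounded modulo $\Delta$, and let $g\geq0$. If the set of integral curves in $X$ of geometric genus at most $g$ that are not contained in $\Delta$ is countable, then it is finite.
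\end{proposition}

\begin{proof}
Suppose that the set is countably infinite. After decreasing $g$ and adding finitely many curves to $\Delta$, we may assume that all its members $\Gamma_1,\Gamma_2,\dots$ have geometric genus exactly $g$. Let $C_i$ be the normalisation of $\Gamma_i$, and put $U=X\setminus\Delta$. Curves of genus at most one have self-maps of arbitrarily large degree, so boundedness gives $g\geq2$.

Let $k_1\subset\CC$ be a countable algebraically closed field over which $X$, $\Delta$ and all $\Gamma_i$ are defined. Every countable extension of $k_1$ embeds in $\CC$ over $k_1$. Hence the list $\Gamma_1,\Gamma_2,\dots$ remains complete over every algebraically closed extension of $\CC$.

Put $k_0=\CC(t)$, and for a field $k\supset k_0$ write $k'=k[z]/(z^2-t)$. For a quasi-projective variety $Y$ over $k$, let $RY$ be the Weil restriction of $Y_{k'}$ to $k$, so that $RY(k)=Y(k')$. There is a closed embedding $Y\subset RY$, which over $\overline k$ becomes the diagonal in $Y\times Y$. Define
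\[ \widetilde V=RX_{k_0},\qquad V=RU_{k_0}\setminus U_{k_0},\qquad V_0=\widetilde V\setminus V. \]
As $\overline{k_0}\simeq\CC$ over $k_1$, the variety $X_{\overline{k_0}}$ is pure and bounded modulo $\Delta$. Geometrically, $\widetilde V$ is $X\times X$ and $V_0$ contains $\Delta\times X$ and $X\times\Delta$. So $\widetilde V$ is geometrically integral, pure and bounded modulo $V_0$. No rational curve meets $U$, so $U(\CC(\sqrt t))=U(\CC)$ and $V(k_0)=\varnothing$. By assumption, $V$ is excludable.

If $k\models T_V$, then $U(k')=U(k)$. In particular $k'$ is a field, since otherwise $U(k')=U(k)\times U(k)$. Let $\cC\to S$ be the family of smooth tricanonically embedded curves of genus $g$ over $\CC$. Choose $s_i\in S(\CC)$ with fibre $C_i$. The points with fibre geometrically isomorphic to $C_i$ form a locally closed subset $O_i\subset S$, namely the orbit of $s_i$ under the projective linear group. For $k\models T_V$ consider the set
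\[ \Sigma(k)=\{s\in S(k):\cC_s(k')=\cC_s(k)\}, \]
which is defined by a formula independent of $k$. It contains every $s_i$, because outside finitely many $\CC$-points, $C_i$ is a locally closed subvariety of $U$.

We claim that $\Sigma(k)\subset\bigcup_i O_i(k)$ when $k$ is existentially closed. Let $s\in\Sigma(k)$ and $C=\cC_s$. The geometrically integral surface $RC\setminus C$ has no $k$-point, so its function field is not a model of $T_V$. Thus there is a rational map $RC\dashrightarrow V_k$, and it is non-constant because $V(k)=\varnothing$. Over $\overline k$ it becomes a non-constant map $C\times C\dashrightarrow U\times U$. Projecting to a suitable factor and restricting to a general horizontal or vertical curve, we obtain a non-constant map $C_{\overline k}\dashrightarrow U_{\overline k}$. The closure of its image has geometric genus at most $g$, so it is some $\Gamma_i$. By Riemann--Hurwitz, $C$ and $C_i$ are isomorphic over $\overline k$, which proves the claim.

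The existentially closed models form a non-empty elementary class. By compactness, finitely many orbits $O_1,\dots,O_r$ therefore contain all the $s_i$. So every $\Gamma_i$ is the image of one of $C_1,\dots,C_r$. By boundedness, the non-constant morphisms from these curves to $X$ with image not in $\Delta$ form a scheme of finite type over $\CC$. Sorting the morphisms by their image partitions its $\CC$-points into countably infinitely many non-empty closed sets. This is impossible, as $\CC$ is uncountable.
\end{proof}

We know of no unconditional proof of the conclusion of Proposition~\ref{proposition_converse}. This leaves the following.

\begin{question}
\begin{enumerate}
\item Does (U) hold for pure varieties? By Theorem~\ref{theorem_main}, this would make Theorem~\ref{theorem_SY} unconditional.
\item Conversely, does Theorem~\ref{theorem_SY} imply all of (U) for pure varieties?
\end{enumerate}
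\end{question}

\begin{thebibliography}{vBJK24}

\bibitem[vBJK24]{BJK}
R.~van Bommel, A.~Javanpeykar and L.~Kamenova, \emph{Boundedness in families with applications to arithmetic hyperbolicity}, J. Lond. Math. Soc. (2) \textbf{109} (2024); arXiv:1907.11225.

\bibitem[vBJK]{Erratum}
R.~van Bommel, A.~Javanpeykar and L.~Kamenova, \emph{Erratum to ``Demailly's notion of algebraic hyperbolicity'' and ``Boundedness in families with applications to arithmetic hyperbolicity''}, \url{https://www.math.stonybrook.edu/~kamenova/homepage_files/Erratum_generizing_boundedness.pdf}.

\bibitem[Dem97]{Demailly}
J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem[EG13]{EG}
J.-H.~Evertse and K.~Gy\H{o}ry, \emph{Effective results for unit equations over finitely generated domains}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 351--380; arXiv:1107.5756.

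\bibitem[JK20]{JK}
A.~Javanpeykar and L.~Kamenova, \emph{Demailly's notion of algebraic hyperbolicity: geometricity, boundedness, moduli of maps}, Math. Z. \textbf{296} (2020), 1645--1672.

\bibitem[JY25]{JY}
W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1630; arXiv:2303.06063.

\bibitem[Laz04]{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[SY24]{SY}
M.~Szachniewicz and J.~Ye, \emph{Hyperbolicity and model-complete fields}, arXiv:2403.15300.

\end{thebibliography}

\end{document}
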